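\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist[enumerate]{label=(\arabic*),nosep}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\FF{\mathbb{F}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\RR{\mathbb{R}}
\def\MM{\mathbb{M}}
\def\OO{\mathcal{O}}
\def\DD{\mathcal{D}}
\def\GNP{\mathrm{GNP}}
\def\HP{\mathrm{HP}}
\def\ua{\underline a}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}
\title{Uniform estimates for all slopes of toric exponential sums}
\author{Claude}
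\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Delta\subset\RR^n$ be an integral polytope containing the origin, of normalized volume $V$ and lattice width $\omega$. We prove that its generic Newton polygon in characteristic $p$ lies within $c_nV(p^{-1}+\omega^{-2/5})$ of its Hodge polygon. The estimate covers all slopes and requires no lower bound on $p$, and $c_n$ depends only on the dimension. The term $p^{-1}$ has the correct order. The width term cannot be omitted in general, but it can be omitted for suitable dilates of every polytope. In dimension two, the normalized polygons converge uniformly over all lattice polygons as $p\to\infty$. The proofs combine differentiation with respect to the coefficients and degenerations of Dwork's operator.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a nontrivial additive character $\chi$ of $\FF_p$. To a Laurent polynomial $f$ in $n$ variables over a finite field $\FF_q$ of characteristic $p$ one attaches
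\[
S_k^*(f):=\sum_{x\in(\FF_{q^k}^\times)^n}\chi\bigl(\mathrm{Tr}_{\FF_{q^k}/\FF_p}f(x)\bigr)
\quad\text{and}\quad
L_f^*(s):=\exp\Bigl(\sum_{k\ge1}S_k^*(f)\frac{s^k}k\Bigr).
\]
The Newton polytope of $f$ is the convex hull of its exponents and the origin. Let $\Delta\ni0$ be an $n$-dimensional integral polytope and put $V_\Delta:=n!\Vol(\Delta)$. We call $p$ \emph{admissible} if some polynomial over $\overline\FF_p$ with Newton polytope $\Delta$ is nondegenerate in the sense of \cite{AS89}. All but finitely many primes are admissible. For such a polynomial $f$, the series $L_f^*(s)^{(-1)^{n-1}}$ is a polynomial of degree $V_\Delta$. Its $q$-adic Newton polygon takes its lowest value $\GNP_{L,p}(\Delta)$ on a dense open set of coefficients \cite[Section~1]{Wan04}.

Write $\Cone(\Delta):=\RR_{\ge0}\Delta$ and $\MM(\Delta):=\Cone(\Delta)\cap\ZZ^n$, and let $w(P)$ be the least $t\ge0$ with $P\in t\Delta$. The slopes $\beta_1\le\dots\le\beta_{V_\Delta}$ of the Hodge polygon $\HP_L(\Delta)$ are determined by
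\begin{equation}\label{eq:hodge}
(1-z)^n\sum_{P\in\MM(\Delta)}z^{w(P)}=\sum_iz^{\beta_i}.
\end{equation}
They lie in $[0,n]$. By \cite{AS89}, the polygon $\GNP_{L,p}(\Delta)$ lies above $\HP_L(\Delta)$, with the same endpoints. We denote its slopes by $\alpha_{p,1}\le\dots\le\alpha_{p,V_\Delta}$.

Let $m_\Delta$ be the number of Hodge slopes smaller than one. Ren \cite[Theorem~1.1]{Ren26} proved that
\begin{equation}\label{eq:ren}
\GNP_{L,p}(\Delta)(x)-\HP_L(\Delta)(x)\le\frac{C_\Delta}{p-1}
\qquad\bigl(0\le x\le m_\Delta,\ p>p_0(\Delta)\bigr).
\end{equation}
Both $C_\Delta$ and $p_0(\Delta)$ depend on the polytope. We give estimates on the whole interval $[0,V_\Delta]$ in which $\Delta$ and $p$ vary independently. Put
\[
\Gamma_p(\Delta):=\frac1{V_\Delta}\max_{0\le x\le V_\Delta}
\bigl(\GNP_{L,p}(\Delta)(x)-\HP_L(\Delta)(x)\bigr).
\]
The lattice width $\omega(\Delta)$ is the least length of an interval $\ell(\Delta)$, where $\ell$ runs over the nonzero integral linear forms.

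\begin{theorem}\label{thm:main}
For each $n$ there is a constant $c_n$ such that, for every $\Delta\subset\RR^n$ as above and every admissible prime $p$,
\begin{equation}\label{eq:upper}
\Gamma_p(\Delta)\le c_n\Bigl(\frac1p+\frac1{\omega(\Delta)^{2/5}}\Bigr).
\end{equation}
If $p$ is odd, then also
\begin{equation}\label{eq:lower}
\Gamma_p(\Delta)\ge\frac1{2^{n+1}(n+1)!\,p}-\frac{c_n}{\omega(\Delta)}.
\end{equation}
\end{theorem}

Thus, for odd $p$, the quantity $\Gamma_p(\Delta)$ has exact order $p^{-1}$ once $\omega(\Delta)$ exceeds a constant multiple of $p^{5/2}$. Along any sequence of $n$-dimensional polytopes with $\omega(\Delta)\to\infty$ and of odd admissible primes, it tends to zero if and only if $p\to\infty$. The two rates of growth need not be related.

\begin{corollary}\label{cor:slopes}
After increasing $c_n$, we have
\[
|\alpha_{p,i}-\beta_i|\le c_n\bigl(p^{-1}+\omega(\Delta)^{-2/5}\bigr)^{1/(n+1)}
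\qquad(1\le i\le V_\Delta).
\]
\end{corollary}

The second term in \eqref{eq:upper} cannot be deleted in general (Example~\ref{ex:flat}). It can be deleted after a suitable dilation.

\begin{theorem}\label{thm:dilates}
Suppose that $\Cone(\Delta)$ is the support of a regular unimodular fan, that $w$ is linear on each of its cones, and that each of its rays contains a lattice point of weight one. Then, for every admissible prime $p$,
\[
\Gamma_p(\Delta)\le\binom{2n}n\frac n{p-1}.
\]
For an arbitrary $\Delta$, the hypothesis holds for $k\Delta$ whenever $k$ is a multiple of a suitable integer $k_0(\Delta)$.
\end{theorem}

In dimension two, no condition on the width or shape is needed for uniform convergence.

\begin{theorem}\label{thm:polygons}
For every $\varepsilon>0$ there is a constant $p(\varepsilon)$ such that $\Gamma_p(\Delta)\le\varepsilon$ for every lattice polygon $\Delta\ni0$ and every admissible prime $p>p(\varepsilon)$.
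\end{theorem}

Finally, combining our method with Ren's theorem strengthens \eqref{eq:ren} for every polytope. The slope one is now included, and both constants depend only on the volume.

\begin{theorem}\label{thm:low}
There are an absolute constant $c$ and a function $p_1$ with the following property. If $\Delta$ has any dimension and $p>p_1(V_\Delta)$ is admissible, then
\[
\GNP_{L,p}(\Delta)(x)-\HP_L(\Delta)(x)\le\frac{cV_\Delta^7}{p-1}
\qquad\bigl(0\le x\le\#\{i:\beta_i\le1\}\bigr).
\]
\end{theorem}

The cutoff one is optimal, again by Example~\ref{ex:flat}. We do not know whether, for $n\ge3$, the low slopes converge uniformly over the polytopes of bounded width. See Remark~\ref{rem:open}.

Earlier asymptotic results fix the polytope and then take $p$ large. Wan proved that the two polygons coincide for large primes in a residue class depending on $\Delta$ \cite{Wan93,Wan04}, and conjectured convergence under a semigroup hypothesis \cite[Conjecture~1.11]{Wan04}. That conjecture is the subject of \cite{Zhu12}, which we do not use. For polynomials of degree $d$ in one variable, Zhu \cite{Zhu03} proved convergence, and Blache and F\'erard \cite{BF07} determined the generic polygon for $p\ge3d$. Twisted sums and sums of one-variable polynomials are treated for large $p$ in \cite{BFZ08,Bla11}. Ren deduced from \eqref{eq:ren} the convergence of all slopes for each fixed polygon with the origin in its interior \cite[Corollary~1.2]{Ren26}. For primes that are small compared with the degree, the closest work concerns curves. Blache studied the first vertex of the generic polygon \cite{Bla15}, and Booher and Pries constructed Artin--Schreier covers with nearly minimal Newton polygon by formal patching \cite{BP20}.

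The proof of \eqref{eq:ren} isolates one principal minor of Dwork's matrix, which requires $p$ to be large in terms of $\Delta$. We work instead with the growth of the iterated matrix. This gives a specialization lemma, modelled on the sharp slope estimate and specialization theorem in \cite{Kat79}. We deduce that the distance to the Hodge polygon is subadditive under regular subdivisions. This is a quantitative counterpart of the decomposition theorems for ordinarity in \cite{Wan93,Wan04,Le12}, and it uses a convex function as in \cite[Lemma~2.7]{Ren26}.

On each cone we take a sum of twisted one-variable polynomials. Differentiating with respect to their coefficients shows that each application of Frobenius loses less than one power of Dwork's parameter in each variable. This step is in the spirit of \cite{DR80}. For polygons of bounded width, a second degeneration replaces one long triangle by many copies of a short one.

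\section{Preliminaries and degenerations of Dwork's operator}

We normalize $v(p)=1$ and write $y_+:=\max(y,0)$.

\subsection{Nuclear families}

Let $\OO$ be the ring of integers of a finite totally ramified extension of $\QQ_p$, enlarged when necessary. Give the Tate algebra $\OO\langle\ua\rangle$ in finitely many variables its Gauss valuation, and let $\varphi$ be the $\OO$-algebra endomorphism raising each variable to the $p$th power. The valuation of a matrix is the least valuation of an entry.

\begin{definition}
A \emph{nuclear family of level $b$} is a finite or countable square matrix $\DD$ over $\OO\langle\ua\rangle$ with $v(\DD_{P,Q})\ge w(P)$, where $w\ge0$ has finite sublevel sets. Its iterates are
\[
\DD^{(e)}:=\varphi^{b(e-1)}(\DD)\cdots\varphi^b(\DD)\,\DD.
\]
Let $\bar a$ be a point over $\FF_q$, where $q=p^{be}$, with Teichm\"uller lift $\hat a$. The \emph{slopes at $\bar a$} are the valuations, divided by $be$, of the reciprocal zeros of $\det(1-s\DD^{(e)}(\hat a))$. We put $\Phi_{\bar a}(t):=\sum_\alpha(t-\alpha)_+$, summed over these slopes.
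\end{definition}

The sequence $v(\wedge^m\DD^{(e)})$ is superadditive in $e$. Hence
\[
\nu_m:=\lim_{e\to\infty}\frac{v(\wedge^m\DD^{(e)})}{be}
=\sup_e\frac{v(\wedge^m\DD^{(e)})}{be}
\]
exists in $[0,\infty]$. The \emph{generic slopes} are $\gamma_m:=\nu_m-\nu_{m-1}$, with $\gamma_m:=\infty$ if $\nu_m=\infty$. They are nondecreasing, being limits of normalized valuations of elementary divisors. The \emph{generic function} of the family is
\[
\Phi(t):=\sum_m(t-\gamma_m)_+=\max_{m\ge0}(mt-\nu_m).
\]

\begin{lemma}\label{lem:special}
Let $\DD$ be a nuclear family.
\begin{enumerate}
\item For every $\bar a$, we have $\Phi_{\bar a}(t)\le\Phi(t)\le\sum_P(t-w(P))_+$.
\item Given $m$ and $\varepsilon>0$, there is a dense open set on which the $i$th slope is at most $\gamma_i+\varepsilon$ for all $i\le m$. In particular, given $T$, there is a dense open set on which $\Phi_{\bar a}(t)\ge\Phi(t)-\varepsilon$ for all $t\le T$.
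\end{enumerate}
\end{lemma}

\begin{proof}
By the spectral radius formula for completely continuous operators, the sum of the first $m$ slopes at $\bar a$ is $\lim v(\wedge^m\DD^{(e)}(\hat a))/(be)$. This is at least $\nu_m$, which is at least the sum of the $m$ smallest weights. This proves (1).

For (2), it is now enough to show that this sum is at most $\nu_m+\varepsilon$ on a dense open set. Replacing $\DD$ by $\wedge^m\DD$, we may assume that $m=1$ and $\nu_1<\infty$. Fix a rational number $\lambda>b\nu_1$ and an element $u\in\OO$ of valuation $\lambda$, and put $C:=\sum_P(\lambda-w(P))_+$. We claim that, if the first slope at $\bar a$ exceeds $\lambda/b$, then
\begin{equation}\label{eq:sharp}
v(\DD^{(e)}(\hat a))\ge e\lambda-C\qquad(e\ge1).
\end{equation}

Work over $\OO\otimes W(\FF_q)$, with uniformizer $\varpi$, and let $\tau$ be the $b$th power of its $\OO$-linear Frobenius. Let $L$ be the unit ball in the Banach space of column vectors tending to zero. The powers of the semilinear operator $F:=u^{-1}\tau^{-1}\circ\DD(\hat a)$ tend to zero in norm. Hence $L':=\sum_{e\ge0}F^eL$ is bounded and $F$-stable.

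Put $L_j:=L\cap\varpi^jL'$. The modules $(FL_j+L)/L$ form a decreasing sequence, and the first has length at most $C/v(\varpi)$. Therefore $FL_j\subset FL_{j+1}+L$ for some $j\le C/v(\varpi)$. Since $FL_j$ and $FL_{j+1}$ lie in $\varpi^jL'$, we obtain
\[
FL_j\subset\varpi^{j+1}L'+L_j.
\]
The module on the right is thus $F$-stable. It contains $\varpi^jL$, and hence contains $\varpi^jL'$. Iterating the inclusion $\varpi^jL'\subset L+\varpi^{j+1}L'$ gives $\varpi^jL'\subset L$, because $L'$ is bounded. This proves \eqref{eq:sharp}.

Choose $e$ with $e\lambda-C>be\nu_1\ge v(\DD^{(e)})$. An entry of $\DD^{(e)}$ of least Gauss valuation keeps that valuation on a dense open set. On this set \eqref{eq:sharp} fails, so the first slope is at most $\lambda/b$.
\end{proof}

\subsection{Dwork's trace formula and the defect}

Let $E$ be the Artin--Hasse exponential. Let $\pi$ be the zero of $\sum_{i\ge0}z^{p^i}/p^i$ with $v(\pi)=1/(p-1)$ and $E(\pi)=\chi(1)$. We now allow $\Delta\ni0$ to be a rational polytope of any dimension, and $p$ to be any prime. For $f=\sum_{R\in\Delta\cap\ZZ^n}a_Rx^R$, put
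\[
E_f:=\prod_RE(\pi a_Rx^R),\quad
N_{P,Q}:=[x^{pP-Q}]E_f
\quad\text{and}\quad
\DD_{P,Q}:=\pi^{w(Q)-w(P)}N_{P,Q}
\]
for $P,Q\in\MM(\Delta)$. A term of $N_{P,Q}$ of degree $j$ in $\ua$ is divisible by $\pi^j$, and $j\ge w(pP-Q)\ge pw(P)-w(Q)$. Hence
\begin{equation}\label{eq:entry}
(p-1)\,v(N_{P,Q})\ge\lceil pw(P)-w(Q)\rceil,
\end{equation}
and $\DD$ is a nuclear family of level one. Dwork's trace formula \cite{AS89,LW09} states that, for $f$ over $\FF_q$ with $q=p^e$,
\begin{equation}\label{eq:trace}
S_k^*(f)=(q^k-1)^n\,\mathrm{Tr}\bigl(\DD^{(e)}(\hat a)^k\bigr).
\end{equation}
In particular, the slopes at $f$ do not depend on the choice of a polytope containing its exponents. We write $\Phi_f$ for the corresponding function.

\begin{notation}
Let $\Phi_\Delta$ be the generic function of $\DD$, and put
\[
\Phi^{\mathrm H}_\Delta(t):=\sum_{P\in\MM(\Delta)}(t-w(P))_+
=\int_0^t\#(y\Delta\cap\ZZ^n)\,dy.
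\]
The \emph{defect} is $\delta_\Delta:=\Phi^{\mathrm H}_\Delta-\Phi_\Delta$. We define $\Phi^\circ_\Delta$ and $\delta^\circ_\Delta$ in the same way, keeping only the indices in the relative interior of $\Cone(\Delta)$.
\end{notation}

By Lemma~\ref{lem:special}, both defects are nonnegative, and $\Phi_{\Delta'}\le\Phi_\Delta$ if $\Delta'\subset\Delta$.

Suppose that $\Delta$ is integral of dimension $n$ and that $p$ is admissible. Put
\[
\delta^L_\Delta(t):=\sum_i(t-\beta_i)_+-\sum_i(t-\alpha_{p,i})_+\ge0.
\]
Formulas \eqref{eq:hodge} and \eqref{eq:trace}, together with Lemma~\ref{lem:special}, give
\begin{equation}\label{eq:CL}
\delta_\Delta(t)=\sum_{j\ge0}\binom{n+j-1}{n-1}\delta^L_\Delta(t-j).
\end{equation}
Thus $\delta^L_\Delta(t)\le\delta_\Delta(t)$, with equality for $t\le1$. The two sums defining $\delta^L_\Delta$ are the Legendre transforms of the two polygons. Therefore, writing $g:=\GNP_{L,p}(\Delta)-\HP_L(\Delta)$, we have
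\begin{equation}\label{eq:legendre}
g(x)\le\delta^L_\Delta(\alpha_{p,\lceil x\rceil})\quad(x>0)
\quad\text{and}\quad
\delta^L_\Delta(t)\le g\bigl(\#\{i:\beta_i<t\}\bigr).
\end{equation}
In particular,
\begin{equation}\label{eq:gamma}
V_\Delta\Gamma_p(\Delta)=\max_{0\le t\le n}\delta^L_\Delta(t)\le\max_{0\le t\le n}\delta_\Delta(t).
\end{equation}

\subsection{Regular subdivisions}

A fan $\Sigma$ of pointed rational cones with support $\Cone(\Delta)$ is \emph{regular} if its maximal cones are the maximal domains of linearity of a convex function $\psi$ that is integral on $\MM(\Delta)$. Write $\sigma_P$ for the smallest cone containing $P$. If $P=\sum X_i$ with $X_i\in\Cone(\Delta)$, then $\psi(P)\le\sum\psi(X_i)$, with equality exactly when all $X_i$ lie in $\sigma_P$.

For integral $\Delta$, there is a regular simplicial fan whose rays pass through the nonzero vertices and on whose cones $w$ is linear \cite[Lemma~2.7]{Ren26}. Star subdivisions preserve regularity \cite[Section~11.1]{CLS11}.

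\begin{proposition}\label{prop:fan}
For every regular fan $\Sigma$ with support $\Cone(\Delta)$ and every prime $p$,
\[
\Phi_\Delta\ge\sum_{\sigma\in\Sigma}\Phi^\circ_{\Delta\cap\sigma}
\quad\text{and}\quad
\delta_\Delta\le\sum_{\sigma\in\Sigma}\delta^\circ_{\Delta\cap\sigma}
\le\sum_{\sigma\text{ maximal}}\delta_{\Delta\cap\sigma}.
\]
Moreover, $\delta^\circ_{\Delta\cap\sigma}\le\delta_{\Delta\cap\sigma}$ for every $\sigma\in\Sigma$.
\end{proposition}

\begin{proof}
Introduce one more variable $z$ and put
\[
\widetilde\DD_{P,Q}(\ua,z):=z^{\psi(Q)-p\psi(P)}\,\DD_{P,Q}\bigl((z^{\psi(R)}a_R)_R\bigr).
\]
A monomial $\prod a_R^{u_R}$ in this entry satisfies $pP=Q+\sum u_RR$. Its exponent of $z$ is $\psi(Q)+\sum u_R\psi(R)-p\psi(P)\ge0$. Thus $\widetilde\DD$ is a nuclear family.

At a point over $\FF_q$ with $\bar z\ne0$, the diagonal factors telescope. Since $\hat z^q=\hat z$, they leave the Fredholm determinant unchanged. The slopes there are those of a polynomial supported in $\Delta$. By Lemma~\ref{lem:special}, the generic function of $\widetilde\DD$ is therefore at most $\Phi_\Delta$, and so is its function at every point with $\bar z=0$.

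At $z=0$, a monomial survives exactly when $Q$ and all $R$ with $u_R>0$ lie in $\sigma_P$. The matrix is then block triangular for the face order on $\Sigma$. Its diagonal blocks are the matrices defining the functions $\Phi^\circ_{\Delta\cap\sigma}$. Applying Lemma~\ref{lem:special}(2) to all blocks simultaneously proves the first inequality. The second is equivalent to it.

The Dwork matrix of $\Delta\cap\sigma$ is itself block triangular for the faces of $\sigma$. Hence $\delta_{\Delta\cap\sigma}$ is the sum of the nonnegative functions $\delta^\circ_{\Delta\cap\tau}$ over these faces $\tau$. The remaining assertions follow.
\end{proof}

\section{Differentiation with respect to the coefficients}

\subsection{Twisted sums in one variable}

Fix $d\ge1$ prime to $p$, and a rational number $\theta\in(0,1]$ with denominator prime to $p$. Let $\theta_e\in(0,1]$ be congruent to $p^e\theta$ modulo $\ZZ$. Let $b$ be the period of this sequence and $\bar\theta$ its mean. Put
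\[
f:=\sum_{R=1}^da_Rx^R,\quad a_d:=1
\quad\text{and}\quad
\kappa:=\frac{1-1/d}{p-1}.
\]
Let $K$ be the completed fraction field of $\OO\langle a_1,\dots,a_{d-1}\rangle$. The endomorphism $\varphi$ of $K$ preserves valuations, and the derivations $\partial_R:=a_R\,\partial/\partial a_R$, for $R<d$, do not decrease them.

Let $B_e$ be the Banach space over $K$ with orthonormal basis $X^P:=\pi^{P/d}x^P$, where $P\in\theta_e+\ZZ_{\ge0}$. Define $U_e\colon B_{e+1}\to B_e$ by $U_eg:=\Psi(E_fg)$. Here $\Psi$ sends $x^{pP}$ to $x^P$ for $P\in\theta_e+\ZZ_{\ge0}$ and kills all other monomials. As in \eqref{eq:entry}, row $P$ of $U_e$ has valuation at least $P/d$. Define $M_e\colon B_e\to B_0$ by
\[
M_0:=1\quad\text{and}\quad M_{e+1}:=\varphi(M_e)U_e.
\]
Then $M_b$ is a nuclear family of level $b$, with iterates $M_{be}$.

\begin{proposition}\label{prop:one}
On a dense open set of coefficients, the slopes of $M_b$ can be listed as $\alpha_0,\alpha_1,\ldots$ with
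\[
\alpha_j\le\frac{j+\bar\theta}d+\frac1{p-1}\qquad(j\ge0).
\]
\end{proposition}

We first recall Dwork's differential operators. Put
\[
\pi_l:=\sum_{i=0}^l\frac{\pi^{p^i}}{p^i},\quad
H:=\sum_{R=1}^d\sum_{l\ge0}\pi_l(a_Rx^R)^{p^l}
\quad\text{and}\quad
h_R:=\sum_{l\ge0}p^l\pi_l(a_Rx^R)^{p^l}.
\]
Since $\pi_l=-\sum_{i>l}\pi^{p^i}/p^i$, we have $(p-1)v(p^l\pi_l)\ge p^{l+1}-p+1$. It follows that
\begin{equation}\label{eq:h}
h_R=\pi^{1-R/d}\,\tilde h_R,\qquad
\tilde h_R\equiv a_RX^R
\end{equation}
modulo the maximal ideal, where $\tilde h_R\in\OO\langle\ua,X\rangle$. Therefore the operators
\[
D:=x\frac\partial{\partial x}+\sum_{R=1}^dRh_R
\quad\text{and}\quad
\nabla_R:=\partial_R+h_R\quad(R<d)
\]
preserve the unit ball of each $B_e$. On formal series they are obtained from $x\,\partial/\partial x$ and $\partial_R$ by conjugating with $\exp(H)$. Also $E_f=\exp\bigl(H(x)-\varphi(H)(x^p)\bigr)$, so that
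\[
M_e=\exp(-\varphi^eH)\circ\Psi^e\circ\exp(H).
\]
Consequently,
\begin{equation}\label{eq:commute}
M_eD=p^e\varphi^e(D)M_e
\quad\text{and}\quad
M_e\nabla_R=\bigl(\partial_R+p^e\varphi^e(h_R)\bigr)M_e.
\end{equation}
The operator in parentheses commutes with $\varphi^e(D)$, since the two are conjugates of commuting derivations by $\exp(\varphi^eH)$.

The reduction of $DX^P$ is $PX^P+dX^{P+d}$. Since $p\nmid d$, the elements $DX^P$ and the first $d$ monomials together form an orthonormal basis. This holds over $\OO\langle\ua\rangle$ as well. Let $\rho\colon B_0\to K^d$ be the projection along $DB_0$ onto the span of the first $d$ monomials, and put $A_e:=\varphi^e(\rho)M_e$. Then $v(A_eg)$ is the quotient valuation of $M_eg$ modulo $\varphi^e(D)B_0$. Hence \eqref{eq:commute} gives
\begin{equation}\label{eq:horizontal}
A_eD=0
\quad\text{and}\quad
v(A_e\nabla_Rg)\ge v(A_eg)\qquad(g\in B_e).
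\end{equation}
Let $\Lambda_e\subset\OO_K^d$ be the image of the unit ball under $A_e$. Let $s_1(e)\le\dots\le s_d(e)$ be the valuations of its elementary divisors.

\begin{lemma}\label{lem:transverse}
Let $1\le m\le d$, and let $g=\sum_{j<m}c_jX^{\theta_e+j}$ have valuation zero. Then
\[
v(A_eg)\le s_m(e)+\kappa.
\]
\end{lemma}

\begin{proof}
Let $i$ be the largest index for which $c_i$ is a unit. Dividing by $c_i$, we may assume that $c_i=1$. Let $W$ be the span of the $m-1$ monomials $X^{\theta_e+j}$ with $j<m$ and $j\ne i$. Then $\partial_Rg\in W$ for every $R<d$. By \eqref{eq:h},
\[
\tilde h_Rg=\pi^{R/d-1}(\nabla_Rg-\partial_Rg).
\]
Thus, by \eqref{eq:horizontal}, the vector $A_e(\tilde h_Rg)$ belongs to the closed submodule
\[
Y:=A_eW+\{y\in K^d:v(y)\ge v(A_eg)-\kappa\}.
\]
Consider the elements
\[
X^{\theta_e+j}\ \ (0\le j<i),\qquad g,\qquad
\tilde h_Rg\ \ (1\le R<d-i),\qquad DX^{\theta_e+j}\ \ (j\ge0).
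\]
Every exponent in $\theta_e+\ZZ_{\ge0}$ is the leading exponent of the reduction of exactly one of them. They therefore form an orthonormal basis of $B_e$. All of them are mapped into $Y$, so $\Lambda_e\subset Y$. Since $\dim A_eW<m$, we conclude that $s_m(e)\ge v(A_eg)-\kappa$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:one}]
The series $E_f$ is a unit of $\OO_K[[X]]$. For $P\in\theta_e+\ZZ_{\ge0}$, the truncations of $X^{pP}E_f^{-1}$ lie in the unit ball of $B_{e+1}$. Their images under $U_e$ converge to $\Psi(X^{pP})=\pi^{(p-1)P/d}X^P$. Since $A_{e+1}=\varphi(A_e)U_e$ and $\Lambda_{e+1}$ is closed, we obtain
\[
\pi^{(p-1)(\theta_e+m-1)/d}\,\varphi(A_e)X^{\theta_e+j}\in\Lambda_{e+1}
\qquad(0\le j<m).
\]
By Lemma~\ref{lem:transverse}, the $m$ elementary divisors of the matrix formed by the first $m$ columns of $A_e$ have valuation at most $s_m(e)+\kappa$. Applying $\varphi$ does not change these valuations. Therefore
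\[
s_m(e+1)\le s_m(e)+\frac{\theta_e+m-1}d+\kappa\qquad(1\le m\le d).
\]
Moreover, $s_m(0)=0$.

Let $A$ be the $d\times d$ matrix formed by the first $d$ columns of $A_b$. It is a nuclear family of level $b$. Since $A_eD=0$, its iterate $A^{(e)}$ consists of the first $d$ columns of $A_{be}$, and these generate $\Lambda_{be}$. Hence the $m$th generic slope of $A$ is at most $(m-1+\bar\theta)/d+\kappa$. As $\kappa<1/(p-1)$, Lemma~\ref{lem:special}(2) gives a dense open set on which the $m$th slope of $A$ is at most $(m-1+\bar\theta)/d+1/(p-1)$ for all $m\le d$.

At a point over $\FF_q$, with $q=p^{be}$, the operator $D$ is injective with closed image, $M_{be}D=qDM_{be}$, and $M_{be}$ induces $A^{(e)}$ on the cokernel. Thus
\[
\det(1-sM_{be})=\det(1-sA^{(e)})\det(1-qsM_{be}).
\]
The slopes of $M_b$ are therefore the sums of a slope of $A$ and an integer $i\ge0$. Assign to the $m$th slope plus $i$ the index $j=m-1+di$.
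\end{proof}

\subsection{Simplicial cones}

\begin{proposition}\label{prop:cone}
Let $\Delta\ni0$ be a rational polytope of dimension $r$. Let $u_1,\dots,u_r\in\ZZ^n$ be linearly independent modulo $p$, and suppose that $d_iu_i\in\Delta$, where the $d_i$ are positive integers prime to $p$. Put
\[
G:=\Bigl\{\theta=(\theta^1,\dots,\theta^r)\in(0,1]^r:\sum_i\theta^iu_i\in\ZZ^n\Bigr\}.
\]
Then
\[
\Phi^\circ_\Delta(t)\ge\sum_{\theta\in G}\ \sum_{j\in\ZZ_{\ge0}^r}
\Bigl(t-\sum_{i=1}^r\frac{j_i+\overline{\theta^i}}{d_i}-\frac r{p-1}\Bigr)_+.
\]
\end{proposition}

\begin{proof}
Under addition modulo $\ZZ^r$, the set $G$ is a group of order prime to $p$. For each $i$, choose a polynomial $f_i$ of degree $d_i$ that satisfies Proposition~\ref{prop:one} for all the finitely many twists $\theta^i$. Put $f:=\sum_if_i(x^{u_i})$, and work over a field $\FF_q$ with $q=p^e\equiv1\pmod{\#G}$.

Let $J$ be the set of lattice points $P=\sum P_iu_i$ with all $P_i>0$. It lies in the relative interior of $\Cone(\Delta)$. If $Q\in J$ and $N_{P,Q}\ne0$, then $P\in J$. Hence the slopes of the block indexed by $J$ occur among those of the interior matrix at $f$. On this block,
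\[
N_{P,Q}=\prod_{i=1}^r[x^{pP_i-Q_i}]E_{f_i}(x).
\]
Its $e$th iterate is, up to diagonal conjugation, the direct sum over $\theta\in G$ of the tensor products of the matrices $M_e$ attached to the pairs $(f_i,\theta^i)$. Slopes add in a tensor product. The assertion follows from Proposition~\ref{prop:one} and Lemma~\ref{lem:special}(1).
\end{proof}

\section{Proofs of the estimates in arbitrary dimension}

In this section, implied constants depend only on $n$.

\subsection{Lattice points in wide polytopes}

\begin{lemma}\label{lem:count}
Let $S\subset\RR^n$ be a convex body and suppose that $\mu S+\ZZ^n=\RR^n$, where $\mu>0$.
\begin{enumerate}
\item For $y\ge0$, the numbers of lattice points in $yS$ and in its interior lie between $(y-\mu)_+^n\Vol(S)$ and $(y+\mu)^n\Vol(S)$.
\item For $k\ge1$, the convex hull $S'$ of $S\cap k\ZZ^n$ has volume at least $(1-(n+1)k\mu)_+^n\Vol(S)$.
\end{enumerate}
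\end{lemma}

\begin{proof}
(1) Choose a fundamental domain $\Omega\subset\mu S$ for $\ZZ^n$, and let $z\in\RR^n$. As $P$ runs over the lattice points of $z+yS$, the sets $P+\Omega$ are disjoint and lie in $z+(y+\mu)S$. If $y\ge\mu$, the sets $P-\Omega$ cover $z+(y-\mu)S$. For the interior, apply this to slightly smaller homothetic copies and pass to the limit.

(2) Put $\varepsilon:=k\mu$ and assume that $(n+1)\varepsilon<1$. Every translate of $\varepsilon S$ meets $k\ZZ^n$. Take the centroid of $S$ as a new origin, so that $-S\subset nS$. For $z\in(1-\varepsilon)S$, the set $z+\varepsilon S$ lies in $S$ and meets $S'$. Hence $(1-\varepsilon)S\subset S'+n\varepsilon S$. Comparing support functions gives $(1-(n+1)\varepsilon)S\subset S'$.
\end{proof}

Write $\omega:=\omega(\Delta)\ge1$. The flatness theorem \cite{KL88} states that $\mu\Delta+\ZZ^n=\RR^n$ for some $\mu=O(1/\omega)$. Hence, for $0\le t\le n$,
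\begin{equation}\label{eq:count}
\begin{aligned}
\#(t\Delta\cap\ZZ^n)&=\Vol(\Delta)\bigl(t^n+O(\omega^{-1})\bigr),\\
\Phi^{\mathrm H}_\Delta(t)&=\Vol(\Delta)\Bigl(\frac{t^{n+1}}{n+1}+O(\omega^{-1})\Bigr).
\end{aligned}
\end{equation}

\begin{proposition}\label{prop:width}
For every integral polytope $\Delta\ni0$ of dimension $n$ and every prime $p$, admissible or not,
\[
\delta_\Delta(t)=O\bigl(V_\Delta(p^{-1}+\omega^{-2/5})\bigr)\qquad(0\le t\le n).
\]
\end{proposition}

\begin{proof}
By \eqref{eq:count}, we may assume that $\omega$ is large in terms of $n$. Choose $d$ prime to $p$ with $\omega^{1/5}\le d\le\omega^{1/5}+2$, and put
\[
h:=d^2,\quad k:=(h+n)d
\quad\text{and}\quad
\Delta':=\conv(\Delta\cap k\ZZ^n).
\]
Then $k/\omega=O(h^{-1})$. By Lemma~\ref{lem:count}(2), we have $\Vol(\Delta')\ge(1-O(h^{-1}))\Vol(\Delta)$. Choose a regular simplicial fan for the integral polytope $k^{-1}\Delta'$, with rays through its nonzero vertices and with linear weight function on each cone.

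Let $\sigma$ be a maximal cone, generated by the vertices $v_1,\dots,v_n$. These need not be independent modulo $p$, so we perturb them inside $\sigma$. Put $\Pi:=\sum_i[0,1]v_i$. The set $\Pi\cap\ZZ^n$ contains $0$ and generates $\ZZ^n$. Thus each set $hv_i+(\Pi\cap\ZZ^n)$ spans $\FF_p^n$. We can therefore choose successively lattice points $u_i\in hv_i+\Pi$ that are independent modulo $p$. Put
\[
S_\sigma:=\conv\{0,du_1,\dots,du_n\}\subset\Delta'\cap\sigma.
\]
The matrix expressing the $u_i$ in terms of the $v_i$ is $hI+B$, where $B$ has entries in $[0,1]$. Its determinant is at least $(h-n)^n$. Hence
\begin{equation}\label{eq:volumes}
(1-O(h^{-1}))\Vol(\Delta)\le\sum_{\sigma\text{ maximal}}\Vol(S_\sigma)\le\Vol(\Delta).
\end{equation}
The inverse of $hI+B$ has entries $O(h^{-1})$. Thus a translate of $\Pi$ lies in $\mu S_\sigma$ for some $\mu=O(h^{-1})$, and Lemma~\ref{lem:count} applies to $S_\sigma$ with this $\mu$.

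Apply Proposition~\ref{prop:cone} to $\Delta'\cap\sigma$, with all $d_i=d$. Here $d^n\#G=n!\Vol(S_\sigma)$. Write $|\cdot|$ for the sum of the coordinates. Only the $O(d^n)$ vectors $j$ with $|j|<nd$ contribute. Deleting the term $n/(p-1)$ therefore changes the lower bound by $O(\Vol(S_\sigma)/p)$.

Next replace each $\overline{\theta^i}$ by $\theta^i$. Multiplication by $p$ permutes $G$, so $\sum_G|\bar\theta|=\sum_G|\theta|$. The function $y\mapsto(t-(|j|+y)/d)_+$ is affine on $[0,n]$ unless $dt-n<|j|<dt$. Hence only $O(d^{n-1})$ vectors $j$ give any change, and each gives $O(\#G/d)$. The total change is $O(\Vol(S_\sigma)/d^2)$.

After these two changes, the sum is the integral over $0\le y\le t$ of the number of interior lattice points of $yS_\sigma$. Lemma~\ref{lem:count}(1) now gives
\[
\Phi^\circ_{\Delta'\cap\sigma}(t)\ge\Vol(S_\sigma)\Bigl(\frac{t^{n+1}}{n+1}-O(p^{-1}+h^{-1})\Bigr).
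\]
Sum over $\sigma$ and use Proposition~\ref{prop:fan}, the inequality $\Phi_\Delta\ge\Phi_{\Delta'}$ and \eqref{eq:volumes}. Comparison with \eqref{eq:count} completes the proof, since $h\ge\omega^{2/5}$.
\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound follows from Proposition~\ref{prop:width} and \eqref{eq:gamma}. For the lower bound we use the rounding in \eqref{eq:entry}, as is done for large $p$ in \cite{Zhu03,BF07}. Let $p$ be odd and put
\[
\gamma(P):=\frac{\lceil pw(P)-\frac12\rceil-\lceil w(P)-\frac12\rceil}{p-1}.
\]
The right side of \eqref{eq:entry} is at least $\lceil pw(P)-\frac12\rceil-\lceil w(Q)-\frac12\rceil$. After conjugating $N$ by the diagonal matrix with entries $\pi^{\lceil w(P)-1/2\rceil}$, row $P$ therefore has valuation at least $\gamma(P)$. By Lemma~\ref{lem:special}, we have $\Phi_\Delta(t)\le\sum_P(t-\gamma(P))_+$.

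Since $(p-1)/2$ is an integer,
\[
(p-1)\bigl(\gamma(P)-\tfrac12\bigr)=\lceil p(w(P)-\tfrac12)\rceil-\lceil w(P)-\tfrac12\rceil.
\]
This is nonnegative if $w(P)\ge\frac12$, and equals $-\lfloor p(\frac12-w(P))\rfloor$ otherwise. Hence
\[
\Phi_\Delta(\tfrac12)\le\frac1{p-1}\sum_{j=1}^{(p-1)/2}\#\Bigl(\frac{j-1/2}p\,\Delta\cap\ZZ^n\Bigr).
\]
By convexity, $\sum_j((j-\frac12)/p)^n\le p\int_0^{(p-1)/(2p)}y^n\,dy$. Together with \eqref{eq:count}, this gives
\[
\delta^L_\Delta(\tfrac12)=\delta_\Delta(\tfrac12)
\ge\Vol(\Delta)\Bigl(\frac{1-(1-1/p)^n}{2^{n+1}(n+1)}-O(\omega^{-1})\Bigr).
\]
Now \eqref{eq:lower} follows from \eqref{eq:gamma}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:slopes}]
By \eqref{eq:hodge} and \eqref{eq:count}, for $0\le t\le n$,
\[
\frac{\#\{j:\beta_j\le t\}}{V_\Delta}=\frac1{n!}\sum_{l=0}^n(-1)^l\binom nl(t-l)_+^n+O(\omega^{-1}).
\]
The main term is the distribution function of a sum of $n$ independent uniform variables on $[0,1]$. This distribution gives mass at least $c\eta^n$ to every interval of length $\eta$ in $[0,n]$, where $c>0$ depends only on $n$.

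Put $2\eta:=|\alpha_{p,i}-\beta_i|$. Let $I$ be the open interval with endpoints $\alpha_{p,i}$ and $\beta_i$, and let $J$ be its open half adjacent to $\beta_i$. The derivative of $\delta^L_\Delta$ is $\#\{j:\beta_j\le t\}-\#\{j:\alpha_{p,j}\le t\}$. It has constant sign on $I$, and absolute value at least $\#\{j:\beta_j\in J\}$ on $I\setminus J$. By \eqref{eq:gamma}, we obtain
\[
\eta\bigl(c\eta^n-O(\omega^{-1})\bigr)\le\Gamma_p(\Delta).
\]
The corollary follows from \eqref{eq:upper}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dilates}]
Let $u_1,\dots,u_r$ be the primitive generators of a cone $\sigma$ of the fan. Each $1/w(u_i)$ is an integer. Let $d_i$ be this integer if it is prime to $p$, and this integer minus one otherwise. In both cases, $1/d_i\le pw(u_i)/(p-1)$. In Proposition~\ref{prop:cone}, applied to $\Delta\cap\sigma$, the set $G$ consists of $(1,\dots,1)$. Proposition~\ref{prop:fan} therefore gives
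\[
\Phi_\Delta(t)\ge\sum_{P\in\MM(\Delta)}\Bigl(t-w(P)-\frac{w(P)+n}{p-1}\Bigr)_+.
\]
For $t\le n$, the defect is thus at most $2n/(p-1)$ times the number of points of weight less than $n$. By \eqref{eq:hodge}, this number is at most $\binom{2n-1}nV_\Delta$. The estimate follows from \eqref{eq:gamma}.

For an arbitrary $\Delta$, successive star subdivisions produce a regular unimodular fan on whose cones $w$ is linear \cite[Theorem~11.1.9]{CLS11}. Choose $k_0$ such that $k_0/w(u)\in\ZZ$ for every primitive ray generator $u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
Put $V:=V_\Delta$ and $T:=1+1/V$. By star subdivisions, choose a regular simplicial fan on whose cones $w$ is linear and whose rays are exactly those through the lattice points of weight one. For a cone $\sigma$, the polytope $S:=\Delta\cap\sigma$ is a lattice simplex of normalized volume $N\le V$ in its linear span. The coordinates of lattice points with respect to its nonzero vertices lie in $N^{-1}\ZZ$. We bound $\delta^\circ_S(t)$ for $t\le T$.

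If $\dim\sigma=0$, this defect vanishes. If $\dim\sigma=1$ and $N=1$, it vanishes because $S_k^*(x)=-1$. If $\dim\sigma=1$, $N>1$ and $p>V$, it is at most $N/(p-1)$ by Proposition~\ref{prop:cone}.

Suppose that $\dim\sigma\ge2$. No lattice point in the relative interior of $\sigma$ has weight in $(1-1/V,T)$. Hence $\delta^\circ_S$ is concave and nonnegative on $[1-1/V,T]$, and is at most $2\delta^\circ_S(1)$ there. It vanishes for $t\le T$ unless some such point has weight less than one. In that case $\dim\sigma<N\le V$. By the Hermite normal form, $S$ then belongs, up to lattice isomorphism, to a finite list depending only on $V$.

Thus \eqref{eq:ren} applies to $S$ once $p$ is large in terms of $V$. By \cite[equation~(4.1)]{Ren26}, one may take $C_S\le N\max_r\ell_r$. Here $r$ runs over the units modulo $N$, and $\ell_r>N$ is any prime in the class $r$. For $1\le r\le N$, one of $r+N$ and $r+2N$ is prime to $3N$. Linnik's theorem with exponent $5$ \cite{Xyl11}, applied to this class modulo $3N$, gives $\ell_r\le c'N^5$ with $c'$ absolute. By \eqref{eq:CL}, \eqref{eq:legendre} and Proposition~\ref{prop:fan}, we obtain $\delta^\circ_S(t)\le c'V^6/(p-1)$ for $t\le1$, and twice this bound for $t\le T$.

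Every cone with a nonzero contribution has a lattice point of weight less than one in its relative interior. There are at most $m_\Delta\le V$ such cones. Proposition~\ref{prop:fan} gives
\[
\delta^L_\Delta(t)\le\delta_\Delta(t)\le\frac{cV^7}{p-1}\qquad(t\le T).
\]
Put $m:=\#\{i:\beta_i\le1\}$. If $\alpha_{p,m}>T$, then $\delta^L_\Delta$ has derivative at least one on $(1,T)$, so $\delta^L_\Delta(T)\ge1/V$. This is impossible for $p-1>cV^8$. Hence $\alpha_{p,m}\le T$, and \eqref{eq:legendre} proves the theorem.
\end{proof}

\section{Proof of Theorem~\ref{thm:polygons}}

For a rational polygon $\Delta\ni0$, write $\|\delta_\Delta\|:=\max_{t\le2}\delta_\Delta(t)$. We first treat a fixed triangle, by the duality argument of \cite[Corollary~1.2]{Ren26}.

\begin{lemma}\label{lem:triangle}
For a fixed lattice triangle $\Delta=\conv\{0,v_1,v_2\}$, we have $\|\delta_\Delta\|\to0$ as $p\to\infty$.
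\end{lemma}

\begin{proof}
By \eqref{eq:ren} and \eqref{eq:legendre}, $\delta^L_\Delta$ tends to zero uniformly on $[0,1]$. By \eqref{eq:CL}, it is enough to prove that $\delta^L_\Delta(t)\le\delta^L_\Delta(2-t)$ for $1\le t\le2$ and large $p$.

Put $N:=V_\Delta$, let $p\nmid N$, and let $f$ be generic with constant term zero. In the variables $x^{v_1/N}$ and $x^{v_2/N}$, it is a polynomial of degree $N$ with squarefree leading form. Its compactly supported cohomology on the affine plane is therefore concentrated in degree two and pure of weight two \cite[Section~8]{Del74}. The affine toric surface with character monoid $\MM(\Delta)$ is the quotient of this plane by a finite group, so the same holds for it. Decomposing the surface into torus orbits gives
\[
L_f^*(s)^{-1}=(1-s)L_1(s)L_2(s)Z(s).
\]
Here $L_i$ is the $L$-polynomial on the affine line of the part of $f$ supported on $[0,v_i]$, and $Z$ is pure of weight two. The coefficients of $Z$ lie in $\QQ(\zeta_p)$, where complex conjugation preserves the $p$-adic valuation. Hence the slopes of $Z$ are symmetric about one.

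The Hodge slopes are the weights of the lattice points in $[0,1)v_1+[0,1)v_2$. They split in the same way, according to the origin, the two edges and the interior. The interior weights are symmetric about one. Thus $\delta^L_\Delta=\delta_1+\delta_2+\delta'$, where the one-variable defects $\delta_i$ are nonnegative and vanish for $t\ge1$, and where $\delta'(t)=\delta'(2-t)$. The required inequality follows.
\end{proof}

Fix integers $0\le b'\le b$ with $b\ge1$. For rational $L>0$, put
\[
\Theta_L:=\conv\{(0,0),(L,b'),(0,b)\}.
\]

\begin{proposition}\label{prop:long}
Let $c\in b^{-1}\ZZ$, and let $\Delta$ be the image of $\Theta_L$ under $(i,j)\mapsto(i+cj,j)$. For every integer $k\ge1$ with $2k+b\le L$ and every prime $p$,
\[
\frac{\|\delta_\Delta\|}L\le\frac{3\|\delta_{\Theta_k}\|}k+O_b\Bigl(\frac1k+\frac kL\Bigr).
\]
\end{proposition}

\begin{proof}
Choose an integer $r\ge1$ prime to $p$ with $L-b-2k<rk\le L-b$. For $y\le2$, count the lattice points of $y\Delta$ and $y\Theta_k$ on each horizontal line. The lengths of the two sections are in the ratio $L:k$, and at most $2b+1$ lines occur. Hence
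\begin{equation}\label{eq:long-hodge}
\Phi^{\mathrm H}_\Delta(t)=r\Phi^{\mathrm H}_{\Theta_k}(t)+O_b(r+k)\qquad(t\le2).
\end{equation}

Put
\[
F(x,\xi,y):=\sum_{(i,j)\in\Theta_k\cap\ZZ^2}a_{ij}\,x^{\lceil cj\rceil}\xi^iy^j
\quad\text{and}\quad
f_z(x,y):=F\Bigl(x,\frac{x^r-1}z,y\Bigr)
\]
for $z\ne0$. Then $f_z$ is supported in $\Delta$. Indeed, let $l_j$ be the length of the section of $\Theta_1$ at height $j$. The exponents of $x$ in the coefficient of $y^j$ lie between $\lceil cj\rceil$ and $\lceil cj\rceil+(L-b)l_j$. For $j\in\{0,b\}$ the number $cj$ is an integer, and for $0<j<b$ we have $bl_j\ge1$. In both cases the upper limit is at most $cj+Ll_j$.

For $\zeta^r=1$, put $F_\zeta(\xi,y):=F(\zeta,\xi,y)$ and $g_\zeta(y):=F(\zeta,0,y)$. To compare $f_z$ with the $F_\zeta$, consider the Laurent polynomial in four variables
\[
\mathcal F_z:=F(x,\xi,y)+\eta(x^r-1-z\xi).
\]
Its Dwork matrix is a nuclear family in $(\ua,z)$. For each $\zeta$, the coefficients of $F_\zeta$ are nonzero multiples of the $a_{ij}$. By Lemma~\ref{lem:special}, we can therefore choose a point with $z\ne0$ at which, for all $t\le3$ and all $\zeta$,
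\begin{equation}\label{eq:choice}
\Phi_{\mathcal F_z}(t)\ge\Phi_{\mathcal F_0}(t)-1
\quad\text{and}\quad
\Phi_{F_\zeta}(t)\ge\Phi_{\Theta_k}(t)-1.
\end{equation}

Let $\FF_q$ contain this point and the $r$th roots of unity. Summing first over $\eta\in\FF_q^\times$ gives
\[
S_1^*(\mathcal F_z)-S_1^*(\mathcal F_0)
=q\Bigl(S_1^*(f_z)-\sum_\zeta S_1^*(g_\zeta)-\sum_\zeta S_1^*(F_\zeta)\Bigr).
\]
Write $\mathrm{tr}(\cdot)$ for the trace in \eqref{eq:trace}. Dividing by $(q-1)^4$, we obtain
\[
\mathrm{tr}(\mathcal F_z)-\mathrm{tr}(\mathcal F_0)
=\frac q{(1-q)^2}\Bigl(\mathrm{tr}(f_z)-\sum_\zeta\mathrm{tr}(F_\zeta)+\sum_\zeta\frac{\mathrm{tr}(g_\zeta)}{1-q}\Bigr).
\]
The same identity holds over every extension of $\FF_q$. After expansion in powers of $q$, it is an identity between products of Fredholm determinants. Comparing their zeros gives
\[
\Phi_{\mathcal F_z}(t+1)-\Phi_{\mathcal F_0}(t+1)=\sum_{j\ge0}(j+1)R(t-j),
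\]
where
\[
R(t):=\Phi_{f_z}(t)-\sum_\zeta\Phi_{F_\zeta}(t)+\sum_\zeta\sum_{i\ge0}\Phi_{g_\zeta}(t-i).
\]
Since $R(t)=0$ for $t\le0$, \eqref{eq:choice} implies that $R(t)+2R(t-1)\ge-1$ for $t\le2$.

On the other hand, $\Phi_{f_z}\le\Phi_\Delta$ and $\Phi_{g_\zeta}\le\Phi^{\mathrm H}_{[0,b]}$. By \eqref{eq:long-hodge} and \eqref{eq:choice},
\[
R(t)\le-\delta_\Delta(t)+r\|\delta_{\Theta_k}\|+O_b(r+k)\qquad(t\le2).
\]
As $\delta_\Delta\ge0$, these inequalities give $\|\delta_\Delta\|\le3r\|\delta_{\Theta_k}\|+O_b(r+k)$. Divide by $L$ and use $r\le L/k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:polygons}]
By \eqref{eq:gamma} and Proposition~\ref{prop:fan}, it is enough to prove that
\begin{equation}\label{eq:goal}
\|\delta_\Delta\|\le\varepsilon V_\Delta
\end{equation}
for all lattice triangles $\Delta=\conv\{0,v_1,v_2\}$ and all $p>p(\varepsilon)$. By Proposition~\ref{prop:width}, there is a constant $B=B(\varepsilon)$ such that \eqref{eq:goal} holds when both $p$ and $\omega(\Delta)$ exceed $B$.

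Suppose that $\omega(\Delta)\le B$, and choose lattice coordinates in which the second coordinate realizes the width. If the second coordinates of $v_1$ and $v_2$ do not have opposite signs, then, after reflections, $\Delta$ has the form considered in Proposition~\ref{prop:long}, with $b\le B$. Otherwise the horizontal axis gives a regular subdivision of $\Delta$ into two triangles of that form, with $b'=0$, $b\le B$ and the same $L$. In both cases $V_\Delta/B\le L\le V_\Delta$.

Fix $k$. If $V_\Delta\ge B(2k+B)$, then Propositions~\ref{prop:fan} and~\ref{prop:long} give
\[
\frac{\|\delta_\Delta\|}{V_\Delta}\le\frac6k\max_{b'\le b\le B}\|\delta_{\Theta_k}\|+O_B\Bigl(\frac1k+\frac k{V_\Delta}\Bigr).
\]
Choose first $k$ and then $V_0\ge B(2k+B)$ so that the last term is at most $\varepsilon/2$ for $V_\Delta\ge V_0$. There are finitely many triangles $\Theta_k$ in the maximum. Up to $\mathrm{GL}_2(\ZZ)$, there are also finitely many triangles $\Delta$ with $V_\Delta<V_0$. Applying Lemma~\ref{lem:triangle} to these two finite lists proves \eqref{eq:goal} for all sufficiently large $p$.
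\end{proof}

\section{Examples and a remaining question}

\begin{example}
Let $\Delta$ be $\conv\{0,de_1,\dots,de_n\}$, $[0,d]^n$ or $[-d,d]^n$. Theorem~\ref{thm:dilates} applies for every $d$. For the simplex, take the faces of the positive orthant. For the cubes, take the fan cut out by the hyperplanes $x_i=0$ and $x_i=\pm x_j$. Since $\omega(\Delta)\ge d$, every odd admissible prime satisfies
\[
\frac1{2^{n+1}(n+1)!\,p}-\frac{c_n}d\le\Gamma_p(\Delta)\le\binom{2n}n\frac n{p-1}.
\]
Thus the order $p^{-1}$ in Theorem~\ref{thm:dilates} cannot be improved in any dimension.
\end{example}

\begin{example}\label{ex:flat}
For $N\ge3$, put $\Delta:=\conv\{0,e_1,e_2,(1,1,N)\}$. The case $N=3$ appears in \cite[Section~5]{Ren26}. The nonzero lattice points of the half-open fundamental parallelepiped are $(1,1,j)$ for $0<j<N$, and their weights are $2-j/N$. Hence $\Delta$ has no lattice points other than its vertices, and its Hodge slopes are
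\[
0,\quad1+\frac1N,\quad\dots,\quad2-\frac1N.
\]
For $p\equiv-1\pmod N$, multiplication by $p$ exchanges the classes of $(1,1,j)$ and $(1,1,N-j)$. By the Gauss sum formula \cite[Corollary~2.3]{Wan04}, every nonzero Newton slope equals $3/2$. Therefore $\Gamma_p(\Delta)$ does not tend to zero, and the second term in \eqref{eq:upper} cannot be deleted. Here $\omega(\Delta)=1$. Letting $N$ grow shows that the cutoff in Theorem~\ref{thm:low} cannot be replaced by any number greater than one.
\end{example}

\begin{remark}\label{rem:open}
It is natural to ask whether \eqref{eq:ren} holds at every admissible prime with $C_\Delta=c_nV_\Delta$. Theorems~\ref{thm:main} and~\ref{thm:dilates} prove this, on the whole interval $[0,V_\Delta]$, when $\omega(\Delta)\ge p^{5/2}$ and when $\Delta$ is a sufficiently divisible dilate. We have not proved it in general. For arbitrary polygons, Theorem~\ref{thm:polygons} gives uniform convergence without a rate. We do not claim that the exponent $2/5$ is optimal. Unlike \cite{Ren26}, we do not control the field of definition of a polynomial attaining our bounds.
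\end{remark}

\end{document}
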